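# A short proof that there is no strongest positive logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Väänänen found two positive logics that extend existential second-order logic, are compact, and have the downward Löwenheim–Skolem property, although no common extension has the latter property. We prove their theorem from the first-order compactness and Löwenheim–Skolem theorems and one diagonalization. The proof uses no stationary sets, ultraproducts or elementary submodels of $H_\theta$.

## 1. Introduction

We follow the conventions of [4]. Satisfaction in a *logic* is invariant under isomorphism, renaming of symbols and expansion, and every logic is closed under conjunction. A *positive logic* contains first-order logic and is closed under $\wedge,\vee,\exists x,\forall x$. Closure under negation or substitution is not required.

The logic $\Sigma^1_1$ is existential second-order logic. The sentences of $\Sigma^1_{1,\delta}$ consist of existential second-order quantifiers followed by a countable conjunction of first-order sentences.

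"Countable" includes finite, and a countable theory has a countable vocabulary. A logic is *compact* if every finitely satisfiable set of sentences, of any size, has a model. It has the *LS property* if every satisfiable sentence in a countable vocabulary has a countable model.

**Theorem** (Shelah–Väänänen [4, Theorem 23]). *There are positive logics $L_1,L_2$ such that:*

1. *both properly extend $\Sigma^1_{1,\delta}$, and hence $\Sigma^1_1$;*
2. *both are compact and have the LS property;*
3. *no logic extending both has the LS property.*

In particular, there is no strongest positive logic that is compact (or just countably compact) and has the LS property.

**Previous work.** For logics with negation, Lindström [2] proved that first-order logic is the strongest with these two properties. According to [4], the question without negation was raised in [1].

The only earlier proof of the Theorem that I know is the one in [4]. It builds generalized quantifiers from an $\omega_1$-chain of countable dense sets of reals and two disjoint stationary sets. Compactness comes from a Łoś lemma for these quantifiers (Theorems 8 and 20 there). The LS property comes from a second induction on formulas, using a countable $K\prec H_\theta$ with $K\cap\omega_1$ in the chosen stationary set (Theorem 22).

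**What is new.** Sections 2 and 3 give a new and complete proof. We add a restricted existential second-order quantifier to $\Sigma^1_{1,\delta}$.

- The restriction applies only on countably infinite structures, so compactness follows from the first-order compactness and upward Löwenheim–Skolem theorems.
- A diagonalization reserves a suitable countable model for each countable theory, so the LS property holds by construction.
- All formulas are prenex, so neither argument needs an induction on formulas.

Section 4, which is not needed for the Theorem, gives an explicit pair of logics and recovers the submodel form of the LS property proved in [4].

From [4] I keep the ideas of letting elements code reals and of making a conjunction force uncountability. The diagonalization is the bookkeeping familiar from Bernstein sets. A more elaborate recursion through a list of theories builds incompatible infinitary logics in [3, Theorem 11].

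## 2. Two disjoint classes of countable structures

Call a structure $(A,E)$, with $E$ binary, *rich* if it satisfies the two axioms of adjunctive set theory:
$$\rho(E):\qquad \exists x\,\forall w\,\neg(wEx)\ \wedge\ \forall x\,\forall y\,\exists z\,\forall w\,\bigl(wEz\leftrightarrow (wEx\vee w=y)\bigr).$$
Reading $E$ as membership, they say that an empty set exists and that $x\cup\{y\}$ always exists. For example, $(V_{\omega+\omega},\in)$ is an uncountable rich structure.

Define first-order formulas as follows:

- $\nu_0(y)$ says "$y$ has no member";
- $\nu_{n+1}(y)$ says "$y$ has exactly one member, and that member satisfies $\nu_n$";
- $\mu_n(E,x)$ says "$x$ has a member satisfying $\nu_n$".

An element $a$ *codes* the set $\{n<\omega:(A,E)\models\mu_n(E,a)\}$. A structure *codes* a set if one of its elements does. Isomorphic structures code the same sets, and a countable structure codes only countably many.

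In a rich structure the $\nu_n$ define nonempty, pairwise disjoint sets, by induction on $n$. Starting from an empty set and adjoining one element at a time, we see that **a rich structure codes every finite subset of $\omega$**. In particular, it is infinite.

The *sections* of a relation $R\subseteq M^{k+2}$, where $k\ge0$, are the structures $(M,R_{\bar a})$ for $\bar a\in M^k$, with
$$R_{\bar a}=\{(b,c):R(\bar a,b,c)\}.$$
The *sections of a structure* are the sections of its basic relations of arity at least two.

**Lemma 1.** *Let $T$ be a satisfiable countable first-order theory and let $X\subseteq\omega$. Then $T$ has a countable model in which every rich section codes $X$.*

*Proof.* For each relation symbol $R$ of arity $k+2$, take a new $k$-ary function symbol $f_R$. Add to $T$ the axioms
$$\forall\bar z\,\bigl(\rho(R_{\bar z})\to\mu_n(R_{\bar z},f_R(\bar z))\bigr)\qquad(n\in X),$$
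$$\forall\bar z\,\bigl(\rho(R_{\bar z})\to\neg\mu_n(R_{\bar z},f_R(\bar z))\bigr)\qquad(n\notin X).$$
For each $m<\omega$, any model $M$ of $T$ expands to a model of the axioms with $n<m$: whenever $(M,R_{\bar a})$ is rich, let $f_R(\bar a)$ code the finite set $X\cap m$ in it. By compactness and the Löwenheim–Skolem theorem, the enlarged theory has a countable model. Take its reduct. ∎

**Lemma 2.** *There are disjoint, isomorphism-closed classes $C_1,C_2$ of countable rich structures such that, for each $i\in\{1,2\}$, every satisfiable countable first-order theory has a countable model whose rich sections all lie in $C_i$.*

*Proof.* Up to renaming there are $\mathfrak c=2^{\aleph_0}$ satisfiable countable theories $T$. List all pairs $(T,i)$ as $(T_\xi,i_\xi)$ for $\xi<\mathfrak c$. We choose countable models $M_\xi\models T_\xi$ by recursion.

At stage $\xi$, the sections of the earlier models code at most $|\xi|\cdot\aleph_0<\mathfrak c$ sets. Pick $X_\xi\subseteq\omega$ coded by none of them. By Lemma 1, choose $M_\xi$ so that all its rich sections code $X_\xi$. Then no rich section of $M_\xi$ is isomorphic to a section of an earlier model.

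Let $C_i$ consist of the isomorphic copies of the rich sections of those $M_\xi$ with $i_\xi=i$. These classes are disjoint, and the $M_\xi$ are the required models. ∎

## 3. Proof of the Theorem

Call a relation on $M$ of arity at least two *$i$-admissible* if each of its sections that is countable and rich lies in $C_i$. Three facts are immediate.

- **(a)** The empty relation is $i$-admissible.
- **(b)** A relation $R\subseteq M^{k+3}$ is $i$-admissible if and only if $\{\bar b:R(a,\bar b)\}$ is $i$-admissible for every $a\in M$.
- **(c)** If $M$ is finite or uncountable, every relation on $M$ of arity at least two is $i$-admissible.

Let $\exists^iR$ mean "there is an $i$-admissible relation $R$". The formulas of $L_i$ are the expressions
$$\mathsf Q\bigwedge\Phi$$
with finitely many free individual variables. Here the *matrix* $\Phi$ is a countable set of first-order formulas. The *prefix* $\mathsf Q$ is a countable block of quantifiers, each either some $\exists^iR$ or an ordinary existential quantifier on a relation, function or constant symbol.

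Satisfaction is invariant under isomorphism, renaming and expansion, and $L_i$ contains $\Sigma^1_{1,\delta}$.

**$L_i$ is a positive logic.** After bound symbols and variables are renamed apart, the usual prenex rules hold:
$$\begin{aligned}
(\mathsf Q\textstyle\bigwedge\Phi)\wedge(\mathsf Q'\bigwedge\Psi)&\ \equiv\ \mathsf Q\mathsf Q'\textstyle\bigwedge(\Phi\cup\Psi),\\
(\mathsf Q\textstyle\bigwedge\Phi)\vee(\mathsf Q'\bigwedge\Psi)&\ \equiv\ \mathsf Q\mathsf Q'\textstyle\bigwedge\{\varphi\vee\psi:\varphi\in\Phi,\ \psi\in\Psi\},\\
\exists x\,\mathsf Q\textstyle\bigwedge\Phi&\ \equiv\ \exists c\,\mathsf Q\textstyle\bigwedge\{\varphi[c/x]:\varphi\in\Phi\},\\
\forall x\,\mathsf Q\textstyle\bigwedge\Phi&\ \equiv\ \mathsf Q^+\textstyle\bigwedge\{\forall x\,\varphi^+:\varphi\in\Phi\}.
\end{aligned}$$
In the second rule, (a) supplies witnesses for the unused prefix. In the third, $c$ is a new constant. In the fourth, $+$ gives each symbol bound by $\mathsf Q$ a new first argument, filled by $x$. This collects the witnesses for the different values of $x$ into one, and it respects admissibility in both directions by (b).

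**Compactness and the LS property.** Let $\Gamma$ be a finitely satisfiable set of $L_i$-sentences. Give each sentence its own fresh bound symbols, and let $T$ be the union of the matrices. Then $T$ is a finitely satisfiable first-order theory, so it has a model. Any model of $T$ whose basic relations of arity at least two are all $i$-admissible satisfies $\Gamma$, since it supplies witnesses for every prefix.

By the upward Löwenheim–Skolem theorem, $T$ has a model that is finite or uncountable. By (c), this model satisfies $\Gamma$. So $L_i$ is compact.

If $\Gamma$ is countable, then so is $T$. Lemma 2 gives a countable model of $T$ whose rich sections all lie in $C_i$, and this model satisfies $\Gamma$. So $L_i$ has the LS property, even for countable theories. This proves (2).

**No common extension.** Consider the $L_i$-sentence
$$\sigma_i:\qquad\exists^iR\,\bigl(\rho(E)\wedge\forall x\,\forall y\,(R(x,y)\leftrightarrow xEy)\bigr).$$
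Its models are the uncountable rich structures and the members of $C_i$. Since $C_1\cap C_2=\emptyset$, the conjunction $\sigma_1\wedge\sigma_2$ has a model but no countable model. Every logic extending both $L_1$ and $L_2$ expresses this conjunction. This proves (3).

**Properness.** If $L_1$ were equivalent to $\Sigma^1_{1,\delta}$, then $L_2$ would extend both logics and have the LS property, contradicting (3). The same holds with the indices exchanged. This proves (1) and completes the proof of the Theorem. ∎

**Remarks.** Like the corresponding logics of [4], each $L_i$ is also closed under existential second-order quantification and countable conjunctions of sentences. Allowing only finite prefixes and matrices gives, by the same proof, the $\Sigma^1_1$ version of the Theorem with finitary syntax. Letting $i$ range over a set of size $\mathfrak c$ in Lemma 2 gives continuum many logics, any two of which satisfy the Theorem.

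## 4. Two complements

With a function symbol $f_{R,X}$ for each pair $(R,X)$, the proof of Lemma 1 gives the following.

**Lemma 1′.** *For any $\mathcal X\subseteq\mathcal P(\omega)$, every satisfiable first-order theory $T$ has a model in which every rich section codes every member of $\mathcal X$. If $T$ and $\mathcal X$ are countable, the model can be taken countable.*

If $N\preccurlyeq M$, each section of $N$ is an elementary substructure of the corresponding section of $M$. The two sections therefore agree on richness and on the set coded by each element of $N$.

### An explicit pair

The well-ordering in Lemma 2 can be replaced by the Turing jump $X\mapsto X'$. The definitions of $L_1$ and $L_2$ then involve no use of the axiom of choice.

**Proposition 3.** *Lemma 2 holds with $C_1$ the class of countable rich structures whose family of coded sets is closed under the jump, and $C_2$ the class of all other countable rich structures.*

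*Proof.* Let $T$ be satisfiable and countable.

For $C_1$, start with a countable $M_0\models T$. Apply Lemma 1′ to the elementary diagram of $M_n$ to get a countable $M_{n+1}\succcurlyeq M_n$ whose rich sections each code the jump of every set coded in a section of $M_n$. Every rich section of $\bigcup_nM_n$ lies in $C_1$.

For $C_2$, rename and enlarge the vocabulary so that it is computable. Let $X$ be the set of Gödel numbers of the sentences in $T$. For this $X$, the theory built in the proof of Lemma 1 is consistent and computable from $X$. Henkin's construction, with $X'$ deciding consistency, gives it a countable model whose elementary diagram is computable from $X'$. Each rich section of this model codes $X$ and codes only sets computable from $X'$. It therefore does not code $X''$, and so lies in $C_2$. ∎

### The submodel form

The particular logics of [4] have a further property [4, Theorem 22], which is not part of the Theorem:

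> (∗) Let $M$ be a structure in a countable vocabulary, $Y\subseteq M$ a countable set, and $\Delta$ a countable set of formulas. There is a countable substructure $N\supseteq Y$ such that $M\models\varphi(\bar a)$ implies $N\models\varphi(\bar a)$ for all $\varphi\in\Delta$ and all $\bar a$ in $N$.

I do not claim (∗) for the logics above. It can be obtained by putting the stationary sets of [4] into our definition of admissibility.

**Proposition 4.** *The logics in the Theorem can be chosen to satisfy (∗).*

*Proof.* Fix distinct sets $X_\alpha\subseteq\omega$ for $\alpha<\omega_1$, and disjoint stationary sets $S_1,S_2\subseteq\omega_1$. For a rich structure $G$, let $h(G)$ be the least $\alpha$ such that $G$ does not code $X_\alpha$, or $\omega_1$ if there is none. Now call a relation $i$-admissible if $h(G)\in S_i\cup\{\omega_1\}$ for all its rich sections $G$.

Facts (a) and (b) still hold, so $L_i$ is a positive logic. By Lemma 1′, every satisfiable first-order theory has a model whose rich sections all have $h=\omega_1$. This gives compactness as before, and also a model of $\sigma_1\wedge\sigma_2$. Every model of $\sigma_1\wedge\sigma_2$ has $h=\omega_1$ and so is uncountable. It remains to prove (∗), from which the LS property and properness follow.

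For each $\varphi\in\Delta$, expand $M$ by a predicate $P_\varphi$ for the set defined by $\varphi$, and by witnesses for the prenex form of $\forall\bar x\,(\neg P_\varphi(\bar x)\vee\varphi(\bar x))$. Call the expansion $M$ again. It suffices to find a countable $N\preccurlyeq M$ containing $Y$ such that $i$-admissible basic relations remain $i$-admissible when restricted to $N$.

Choose functions $f_{R,\alpha}$ such that $f_{R,\alpha}(\bar a)$ codes $X_\alpha$ in $(M,R_{\bar a})$ whenever some element does. We may assume $Y\ne\emptyset$. For $\gamma<\omega_1$, let $N_\gamma$ be the closure of $Y$ under fixed Skolem functions for $M$ and the $f_{R,\alpha}$ with $\alpha<\gamma$. The $N_\gamma$ form a continuous chain of countable elementary substructures.

Choose $g(\gamma)<\omega_1$ above every $\alpha$ such that a section of $N_\gamma$ codes $X_\alpha$. By stationarity, some limit ordinal $\delta\in S_i$ is closed under $g$. Then no section of $N_\delta$ codes $X_\delta$. For $\alpha<\delta$, a section of $N_\delta$ codes $X_\alpha$ exactly when the corresponding section of $M$ does. So passing from $M$ to $N_\delta$ replaces $h$ by $\min(h,\delta)$, which preserves membership in $S_i\cup\{\omega_1\}$. Take $N=N_\delta$. ∎

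## References

1. M. García-Matos and J. Väänänen, *Abstract model theory as a framework for universal logic*, in: Logica Universalis, Birkhäuser, 2005, 19–33.
2. P. Lindström, *On extensions of elementary logic*, Theoria 35 (1969), 1–11.
3. S. Shelah and J. Väänänen, *A note on extensions of infinitary logic*, Arch. Math. Logic 44 (2005), 63–69; arXiv:math/0009080.
4. S. Shelah and J. Väänänen, *Positive logics*, Arch. Math. Logic 62 (2023), 207–223; arXiv:2008.01145.

Theorem numbers for [3] and [4] refer to the arXiv versions.
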